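\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ppp}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Determination of a time dependent order]
{Determination of a time dependent order in fractional diffusion
equations from one observation point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusion equations with a Caputo derivative of variable order
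$\alpha(t)$, and we recover $\alpha$ from the values of the solution at one
point. Uniqueness was known for analytic orders. We prove uniqueness and
stability for H\"older orders in the subdiffusion equation and for
measurable orders in the mobile-immobile equation. The estimates hold for
general nondegenerate data on short time intervals, and for an exponential
source on intervals of any length. For the subdiffusion equation, a
sufficiently rough source determines every H\"older order, even in an
unknown medium. Some condition on the data is necessary, since two smooth
orders can produce the same solution.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded domain $\Omega\subset\R^d$, $d\ge1$, with smooth
boundary, and write $Q=\Omega\times(0,T)$, $\Sigma=\ppp\Omega\times(0,T)$.
This paper deals with the subdiffusion problem
\begin{equation}\label{eq1}
\left\{\begin{aligned}
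 \ppp_t^{\alpha(t)}u+\A u&=F &&\text{in }Q,\\
 \B u&=0 &&\text{on }\Sigma,\\
 u(\cdot,0)&=u_0 &&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
and with the mobile-immobile problem
\begin{equation}\label{eq2}
\left\{\begin{aligned}
 \ppp_tv+b(t)\ppp_t^{\alpha(t)}v+\A v&=F &&\text{in }Q,\\
 \B v&=0 &&\text{on }\Sigma,\\
 v(\cdot,0)&=u_0 &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The order $\alpha(t)\in(0,1)$ is a function of time, and
\begin{equation}\label{cap}
 \ppp_t^{\alpha(t)}g(t)
 =\frac1{\Gamma(1-\alpha(t))}\int_0^t(t-s)^{-\alpha(t)}g'(s)\,ds.
\end{equation}
Since the solutions need not be differentiable, we use the Marchaud form of
this derivative. For $0<\beta<1$ and a continuous function $g$, extended by
$g(0)$ to negative times, put
\begin{equation}\label{mar}
 D^\beta g(t)=\frac{\beta}{\Gamma(1-\beta)}\lim_{\ep\downarrow0}
 \int_\ep^\infty\frac{g(t)-g(t-r)}{r^{1+\beta}}\,dr.
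\end{equation}
Then $\ppp_t^{\alpha(t)}g(t)$ means $D^\beta g(t)$ with $\beta=\alpha(t)$.
Integration by parts gives back \eqref{cap} when $g$ is absolutely
continuous and is Lipschitz near $t$. The spatial operator is
\[
 \A u=-\sum_{i,j=1}^d\ppp_{x_i}\big(a_{ij}(x)\ppp_{x_j}u\big)+V(x)u.
\]
Its coefficients are real and smooth on $\overline\Omega$, the matrix
$(a_{ij})$ is symmetric and positive definite, and $V\ge0$. The boundary
operator $\B$ is either the Dirichlet trace or the conormal derivative.

Our inverse problem is to find the whole function $\alpha$ on $(0,T)$ from
the record $u(x_0,t)$, or $v(x_0,t)$, $0<t<T$, at one point
$x_0\in\overline\Omega$.

Variable orders model anomalous diffusion in a medium whose trapping
properties change during the experiment; see Sun, Chen and Chen \cite{SCC}.
The order cannot be measured directly, and finding it amounts to finding
how the regime of diffusion evolves. Ashurov and Umarov \cite{AU} single
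out the variable order as the hardest case of order identification.

For fractional calculus we refer to Samko, Kilbas and Marichev \cite{SKM}.
The forward problem for \eqref{eq2} was studied by Wang and Zheng
\cite{WZ}, and piecewise constant orders by Kian, Slodi\v{c}ka, Soccorsi
and Van Bockstal \cite{KSSV}. On the recovery of a constant order, see
\cite{CNYY,AU,AY} and the survey \cite{LLY}. On the recovery of an order
depending only on $x$, see \cite{KSY,HJK}. In these two cases the equation
is invariant under time translations, so that the Laplace transform and
analyticity in time are available. Both tools are lost when the order is a
general function of $t$.

Section 2 contains the results and compares them with earlier work. Section
3 solves the forward problems. Theorems \ref{t1}--\ref{t4} are proved in
Sections 4--7, in this order.

\section{Main results}

Let $A$ be the realization of $\A$ in $L^2(\Omega)$ with the condition
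$\B u=0$. It is selfadjoint and nonnegative, with compact resolvent. Fix an
integer $m>d/4$ and set
\[
 X_k=D(A^{m+k}),\qquad \|u\|_k=\|(1+A)^{m+k}u\|_{L^2(\Omega)},\qquad k\ge0.
\]
By elliptic regularity and the Sobolev embedding, $|u(x_0)|\le C\|u\|_0$.

A solution of \eqref{eq1} is a function $u\in C([0,T];L^2(\Omega))$ with
$u(0)=u_0$ such that, for every $t\in(0,T]$, we have $u(t)\in D(A)$, the
limit defining $\ppp_t^{\alpha(t)}u(t)$ exists in $L^2(\Omega)$, and the
equation holds. A solution of \eqref{eq2} is a function
$v\in W^{1,\infty}(0,T;L^2(\Omega))$ with $v(0)=u_0$ such that, for a.e.\
$t$, we have $v(t)\in D(A)$ and the equation holds.

Fix $0<\alpha_-<\alpha_+<1$, $0<\theta\le1$ and $M,\delta,T_0>0$. We assume
that $T\le T_0$ and that $b$ is measurable with $\delta\le b\le M$. The two
classes of orders are
\begin{align*}
 \cM&=\{\alpha:[0,T]\to[\alpha_-,\alpha_+];\ \alpha\text{ is measurable}\},\\
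 \cH&=\{\alpha\in\cM;\ |\alpha(t)-\alpha(s)|\le M|t-s|^\theta
 \text{ for all }s,t\}.
\end{align*}
For the stability results, the data have the form
\begin{equation}\label{data}
\begin{cases}
 u_0\in X_4,\qquad F(t)=Au_0+e^{\lambda t}\phi+F_1(t),\qquad \lambda\ge0,\\
 \|\phi\|_3\le M,\qquad |\phi(x_0)|\ge\delta,\\
 F_1(0)=0,\qquad \|F_1(t)-F_1(s)\|_3\le M|t-s|^\theta,
\end{cases}
\end{equation}
and we write
\[
 \Lambda=\lambda+\frac1T.
\]
A constant is called \emph{structural} if it depends only on $\Omega$,
$\A$, $\B$, $m$, $\alpha_\pm$, $\theta$, $M$, $\delta$ and $T_0$. Section 3
shows that \eqref{eq1} is uniquely solvable for $\alpha\in\cH$, and
\eqref{eq2} for $\alpha\in\cM$.

\begin{thm}\label{t1}
There are structural constants $\Lambda_0,\mu>0$ with the following
property. Assume \eqref{data} and $\Lambda\ge\Lambda_0$. Let $u_j$ solve
\eqref{eq1} with the order $\alpha_j\in\cH$, $j=1,2$, and put
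\[
 h=u_1(x_0,\cdot)-u_2(x_0,\cdot),\qquad \alpha_*=\min\{\alpha_1,\alpha_2\}.
\]
Then, for $1\le p\le\infty$,
\begin{equation}\label{t1a}
\begin{aligned}
 C^{-1}\|\alpha_1-\alpha_2\|_{L^p(0,T)}
 &\le\|\ppp_t^{\alpha_*(t)}h\|_{L^p(0,T)}\\
 &\le C\|(1+|\log t|)(\alpha_1-\alpha_2)\|_{L^p(0,T)}.
\end{aligned}
\end{equation}
Moreover
\begin{equation}\label{t1b}
 \|\alpha_1-\alpha_2\|_{C[0,T]}\le C\|h\|_{C[0,T]}^{\mu}.
\end{equation}
Here $C$ depends only on the structural parameters, $\lambda$ and $T$.
\end{thm}

\begin{thm}\label{t2}
There is a structural constant $\Lambda_0$ with the following property.
Assume \eqref{data} and $\Lambda\ge\Lambda_0$. Let $v_j$ solve \eqref{eq2}
with the order $\alpha_j\in\cM$, $j=1,2$, and put
$h=v_1(x_0,\cdot)-v_2(x_0,\cdot)$. Then, for $1\le p\le\infty$,
\begin{equation}\label{t2a}
 C^{-1}\|t^{1-\alpha_-}(\alpha_1-\alpha_2)\|_{L^p(0,T)}
 \le\|h'\|_{L^p(0,T)}\le C\|\alpha_1-\alpha_2\|_{L^p(0,T)},
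\end{equation}
with $C$ as in Theorem \ref{t1}. In particular, $h=0$ implies
$\alpha_1=\alpha_2$ a.e.
\end{thm}

The condition $\Lambda\ge\Lambda_0$ covers two kinds of experiment. With
$\lambda=0$, any data $u_0\in X_4$, $F\in C^\theta([0,T_0];X_3)$ such that
$F(x_0,0)\ne\A u_0(x_0)$ determine the order on a short interval. This
includes free relaxation, $F=0$. With $\lambda\ge\Lambda_0$, the single
input $u_0=0$, $F=e^{\lambda t}\phi$ determines the order on $(0,T)$ for
any prescribed $T=T_0$.

If only uniqueness is wanted in \eqref{eq1}, a rough source removes all a
priori bounds. Call a function \emph{nowhere H\"older} if there is no
interval on which it is H\"older continuous with a positive exponent.

\begin{thm}\label{t3}
For $j=1,2$, let $u_j$ solve \eqref{eq1} with a H\"older continuous order
$\alpha_j:[0,T]\to(0,1)$ and with data $u_0\in X_3$, $F\in C([0,T];X_2)$
such that $F(x_0,\cdot)$ is nowhere H\"older. The operators $\A$, $\B$ and
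the data $u_0$, $F$ may depend on $j$. If $u_1(x_0,\cdot)=u_2(x_0,\cdot)$
on $[0,T]$, then $\alpha_1=\alpha_2$ on $[0,T]$.
\end{thm}

One may take $F=g(t)\phi$ with $\phi(x_0)\neq0$ and
$g(t)=\sum_{n\ge1}2^{-n}\ell(t-t_n)$. Here $(t_n)$ is dense in $(0,T)$,
$\ell(r)=1/\log(e+1/r)$ for $r>0$, and $\ell(r)=0$ for $r\le0$. This $g$ is
continuous and increasing. It is nowhere H\"older because
$g(t_n+r)-g(t_n)\ge2^{-n}\ell(r)$.

The last result shows that the condition on $\Lambda$ cannot be dropped,
and that Theorem \ref{t1} does not extend to the class $\cM$. We denote
Euler's constant by $\gamma$.

\begin{thm}\label{t4}
{\rm(i)} Let $T>e^{-\gamma}$, $x_0\in\Omega$ and $b\equiv1$. For each of
the problems \eqref{eq1} and \eqref{eq2}, there are two different orders in
$C^\infty([0,T];(0,1))$ which give the same solution in all of $Q$, with
common data satisfying \eqref{data} for $\lambda=0$ and some
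$M,\delta,\theta$.

{\rm(ii)} Let $\B$ be the conormal derivative, $V=0$, $u_0=0$ and
$F=e^{\lambda t}$, with arbitrary $\lambda\ge1$ and $T>0$. Then one and the
same function solves \eqref{eq1} for two orders in $\cM$ which differ on an
interval.
\end{thm}

The closest earlier results are those of Zheng, Cheng and Wang \cite{ZCW}
in dimension one and of Zheng and Wang \cite{ZW} in higher dimensions. They
treat mobile-immobile equations and prove uniqueness among \emph{analytic}
orders, from the solution on an open subset of $\Omega$ for small times.
Analyticity is what carries the information from $t=0$ to later times.
Theorem \ref{t2} replaces analytic orders by measurable ones and the open
set by a point, and it gives a stability estimate. It does require
$\phi(x_0)\ne0$, and a growing source when $T$ is large. Theorem \ref{t4}(i)
shows that, for general data, analyticity cannot simply be weakened to
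smoothness. We know of no earlier theorem that determines a general
non-analytic order in \eqref{eq1} or \eqref{eq2} on a prescribed interval.
The recent work \cite{AY} on stability concerns constant orders, and
\cite{HLZ} recovers a source for a variable exponent model with given
exponent.

Our method comes from Fujishiro and Kian \cite{FK}, who developed an
argument of Sakamoto and Yamamoto \cite{SY}. To recover $f$ in a source
$f(t)R(x,t)$ with $|R(x_0,t)|\ge\delta$, they evaluate the equation at
$x_0$. They bound the elliptic term there by a weakly singular integral of
the past of $|f|$, and conclude by Gronwall's lemma. A change of order also
acts as a source, namely
\[
 (\ppp_t^{\alpha_2(t)}-\ppp_t^{\alpha_1(t)})u_2.
\]
Two difficulties are new. First, $u_2$ may have no derivative of order
$\alpha_1(t)$. We avoid this by always using the smaller of the two orders.
Second, the factor playing the role of $R$ is a derivative of the unknown
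solution with respect to the order, and it can vanish. Its lower bound has
to be proved, which is done in Lemmas \ref{key1} and \ref{key2}.

Several auxiliary ideas are borrowed. That integrals and derivatives of
variable order invert each other up to a Volterra operator goes back to
Samko and Ross \cite{SR}; see also Zheng \cite{Z}. Lemma \ref{max} is a
Hilbert space form of Luchko's maximum principle \cite{L}. Monotone inputs
are a classical way to obtain uniqueness \cite{I}. The threshold
$e^{-\gamma}$ also appears in the recovery of a constant order from
terminal data by Huo, Jin and Zhou \cite{HJZ}.

We have not tried to minimize the spatial regularity of the data. We leave
open the case of an observation point away from the source, and the case of
orders in \eqref{eq1} that are continuous but not H\"older.

\section{Forward problem}

Subtracting $u_0$ from the solution replaces $F$ by $F-Au_0$. Hence we
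assume from now on that $u_0=0$. Set
\[
 \nu=\tfrac12\min\{\theta,\alpha_-,1-\alpha_+\},\qquad
 N(c,r)=\begin{cases}r^{c-1}/\Gamma(c),&r>0,\\0,&r\le0.\end{cases}
\]
Note that $N(0,\cdot)=0$. For $c>0$ let
$I^c\eta(t)=\int_0^tN(c,t-\tau)\eta(\tau)\,d\tau$. Given the order $\alpha$
and a function or constant $\beta$, define
\[
 \cN_\beta\eta(t)=\int_0^tN(\alpha(\tau)-\beta(t),t-\tau)\eta(\tau)\,d\tau,
 \qquad \cJ=\cN_0,\qquad \cK=\cN_\alpha,
\]
and
\[
 \cL\eta(t)=b(t)\int_0^tN(1-\alpha(t),t-\tau)\eta(\tau)\,d\tau.
\]
Solutions, and functions to which these operators are applied, are extended
by zero to negative times. Constants in this section are structural unless
we say otherwise.

\begin{prop}\label{p1}
Let $\alpha\in\cH$, $k\ge1$ and $F\in C([0,T];X_k)$. Then \eqref{eq1} has a
unique solution $u$. It lies in $C([0,T];X_k)$ and
\begin{equation}\label{p1a}
 u=\cJ\eta,\qquad \eta+\cK\eta=F-Au,\qquad
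 \|u(t)\|_k\le C\,(I^\nu\|F\|_k)(t),
\end{equation}
where $\eta\in C([0,T];X_{k-1})$.
\end{prop}

\begin{prop}\label{p2}
Let $\alpha\in\cM$, $k\ge1$ and $F\in C([0,T];X_k)$. Then \eqref{eq2} has a
unique solution $v$. It lies in $C([0,T];X_k)$ and
\begin{equation}\label{p2a}
 v=I^1z,\qquad z+\cL z=F-Av,\qquad
 \|v(t)\|_k\le C\,(I^\nu\|F\|_k)(t),
\end{equation}
where $z\in L^\infty(0,T;X_{k-1})$.
\end{prop}

\subsection{Intermediate results}

In the next two lemmas, $\alpha\in\cH$ and $\eta$ is a continuous function
on $[0,T]$ with values in a Hilbert space.

\begin{lem}\label{map}
For $\cS=\cJ$ and for $\cS=\cK$, the kernel of $\cS$ is bounded by
$C(t-\tau)^{\nu-1}$, and
\[
 \|\cS\eta(t)-\cS\eta(s)\|\le C(t-s)^\nu\sup_{[0,t]}\|\eta\|,
 \qquad 0\le s\le t\le T.
\]
If $\beta\in\cH$ and $\beta<\alpha$ on a compact interval, then
$\cN_\beta\eta$ is H\"older continuous on that interval.
\end{lem}

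\begin{lem}\label{der}
Let $0<t\le T$ and $a=\alpha(t)$. Then
\begin{equation}\label{der1}
 D^a\cJ\eta(t)=\eta(t)+\cK\eta(t),\qquad
 D^\beta\cJ\eta(t)=\cN_\beta\eta(t)\quad(0<\beta<a).
\end{equation}
If $\eta\in C^\nu[0,T]$, then also
\begin{equation}\label{der2}
 \|\cJ\eta(t)-\cJ\eta(t-\ep)\|
 \le C\|\eta\|_{C^\nu}\,t^{-\nu}\ep^{a+\nu},\qquad 0<\ep\le1.
\end{equation}
\end{lem}

\begin{lem}\label{max}
Let $w(0)=0$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$.

{\rm(i)} Suppose $w$ solves \eqref{eq1} with $\alpha\in\cH$ and a source
$G$ such that $\|G(t)\|\le f(t)$ on $(0,T]$, where $f\in C[0,T]$. Then
$\|w\|\le CI^\nu f$.

{\rm(ii)} Suppose $w$ solves \eqref{eq2} with $\alpha\in\cM$ and a source
$G$ such that $\|G\|\le f$ a.e., where $f\in L^\infty(0,T)$. Then
$\|w\|\le I^1f\le CI^\nu f$.
\end{lem}

When the equation holds in $X_k$, we may apply Lemma \ref{max} to
$(1+A)^{m+k}w$. This gives the same estimates for the norm $\|\cdot\|_k$.

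\subsection{Preliminary}

Put $L(r)=1+|\log r|$. The function $1/\Gamma$ is entire and vanishes at
$0$. Hence, for $|c|\le2$, $0<r\le T_0$, $j\le2$ and $l\le1$,
\begin{equation}\label{N}
 |N(c,r)|\le C|c|r^{c-1},\qquad
 |\ppp_c^j\ppp_r^lN(c,r)|\le Cr^{c-1-l}L(r)^j.
\end{equation}
Since $r^\theta|\log r|$ is bounded on $(0,T_0]$, we also have
\begin{equation}\label{pow}
 r^c\le C\qquad\text{if }0<r\le T_0\text{ and }-2Mr^\theta\le c\le2.
\end{equation}

The classical formula for the fractional derivative of a power reads
\begin{equation}\label{power}
 \frac\beta{\Gamma(1-\beta)}\int_0^\infty
 \frac{N(c,r)-N(c,r-\ep)}{\ep^{1+\beta}}\,d\ep=N(c-\beta,r),\qquad c,r>0.
\end{equation}
If $0<a<1$ and $\eta$ is bounded and measurable, then
\begin{equation}\label{inv}
 D^\beta I^a\eta(t)=I^{a-\beta}\eta(t)\quad(0<\beta<a),\qquad
 D^aI^a\eta(t)=\eta(t),
\end{equation}
the second identity being valid at each point $t>0$ where $\eta$ is
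continuous. The first identity follows from \eqref{power} and Fubini's
theorem, because $\int_0^\infty|N(a,r)-N(a,r-\ep)|\,dr$ is a constant times
$\ep^a$. For the second, \cite[Lemma 6.1]{SKM} says that the expression
\eqref{mar} for $D^aI^a\eta(t)$, truncated at $\ep$, equals
\[
 \frac{\sin\pi a}{\pi}\int_0^\infty
 \frac{s^a-(s-1)_+^a}{s}\,\eta(t-\ep s)\,ds,
\]
and that the kernel here is nonnegative with total mass one. So dominated
convergence applies.

We shall use Henry's form of Gronwall's lemma \cite[Lemma 7.1.1]{H}. For
nonnegative $y,g\in L^1(0,T)$,
\begin{equation}\label{gr}
 y\le g+C_1I^\nu y\quad\Longrightarrow\quad y\le g+C_2I^\nu g,
\end{equation}
where $C_2$ depends only on $C_1$, $\nu$ and $T_0$. By Young's inequality,
$I^\nu$ is bounded on $L^p(0,T)$ uniformly in $p\in[1,\infty]$. Also
$I^cf\le CI^\nu f$ for $f\ge0$ and $\nu\le c\le1$.

Let $\cS$ be a Volterra operator with kernel $O((t-\tau)^{\nu-1})$, such as
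$\cK$ or $\cL$. Then $\|\cS^n\|\le C^n/\Gamma(1+n\nu)$ on $L^\infty$. So
$1+\cS$ is invertible on $L^\infty$, and also on continuous functions if
$\cS$ preserves them. By \eqref{gr},
\begin{equation}\label{res}
 \|(1+\cS)^{-1}g(t)\|\le\|g(t)\|+C(I^\nu\|g\|)(t).
\end{equation}

\subsection{Proof of the lemmas and propositions}

\begin{proof}[Proof of Lemma \ref{map}]
Write $r=t-\tau$ and $S(t,\tau)=N(\alpha(\tau)-\beta(t),r)$. By \eqref{N}
and \eqref{pow}, we have $|S|\le Cr^{\alpha_--1}$ if $\beta=0$, and
$|S|\le Cr^{\theta-1}$ if $\beta=\alpha$. In the third case
$|S|\le Cr^{\alpha(t)-\beta(t)-1}$ for $t$ in the given interval. Thus
$|S|\le Cr^{\nu'-1}$, where $\nu'=\nu$ in the first two cases, and
$\nu'\in(0,\nu]$ depends on the interval in the third.

Let $s=t-\ep$, with $s$ also in the interval in the third case. The region
$r\le2\ep$ contributes at most $C\ep^{\nu'}$ to
$\int_0^t|S(t,\tau)-S(s,\tau)|\,d\tau$. For $r>2\ep$ we first change the
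second argument of $N$, using $\ppp_rN=(c-1)N/r$, and then the first
argument. All intermediate values $c$ satisfy $c\ge-Mr^\theta$, because
$\beta\le\alpha$ at $s$ and at $t$. Hence \eqref{N} and \eqref{pow} give
\[
 |S(t,\tau)-S(s,\tau)|\le C\ep r^{\nu'-2}+C\ep^\theta r^{-1}L(r).
\]
The integral over $2\ep<r<T$ is at most
$C\ep^{\nu'}+C\ep^\theta L(\ep)^2\le C\ep^{\nu'}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{der}]
For $s\le t$ write $\cJ\eta(s)=I^a\eta(s)+Y(s)$, where
\[
 Y(s)=\int_0^tn(\tau,s-\tau)\eta(\tau)\,d\tau,\qquad
 n(\tau,r)=\int_a^{\alpha(\tau)}\ppp_cN(c,r)\,dc.
\]
We claim that
\begin{equation}\label{nn}
 \int_0^t|n(\tau,t-\tau)-n(\tau,t-\ep-\tau)|\,d\tau\le C\ep^{a+\nu},
 \qquad0<\ep\le1.
\end{equation}
Consider first $t-\tau\le2\ep$. Then $|\alpha(\tau)-a|\le2M\ep^\theta$. Put
$a_\ep=\max\{\alpha_-,a-2M\ep^\theta\}$. By \eqref{N},
\[
 |n(\tau,r)|\le C\ep^\theta r^{a_\ep-1}L(r),\qquad 0<r\le t-\tau.
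\]
This region therefore contributes at most $C\ep^{\theta+a_\ep}L(\ep)$,
which is at most $C\ep^{a+\nu}$ by \eqref{pow}. Next let $r=t-\tau>2\ep$.
By \eqref{N} and \eqref{pow}, the integrand is at most
$C\ep r^{\theta+a-2}L(r)\le C\ep r^{a+\nu-2}$. Since
$a+\nu\le(1+\alpha_+)/2<1$, integration proves \eqref{nn}.

For $\ep>1$ the left side of \eqref{nn} is bounded. So, for $0<\beta\le a$,
Fubini's theorem applies in \eqref{mar}, and \eqref{power} yields
\[
 D^\beta Y(t)=\int_0^t\big[N(\alpha(\tau)-\beta,t-\tau)
 -N(a-\beta,t-\tau)\big]\eta(\tau)\,d\tau.
\]
Adding \eqref{inv} gives \eqref{der1}.

For \eqref{der2}, the term $Y$ is controlled by \eqref{nn}. The function
$N(a,r)-N(a,r-\ep)$ has integral zero over $r>0$, so that
\[
 I^a\eta(t)-I^a\eta(t-\ep)
 =\int_0^\infty[N(a,r)-N(a,r-\ep)]\,(\eta(t-r)-\eta(t))\,dr.
\]
For all $r>0$, including $r>t$, we have
$\|\eta(t-r)-\eta(t)\|\le C\|\eta\|_{C^\nu}t^{-\nu}r^\nu$. The substitution
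$r=\ep r'$ now gives \eqref{der2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{max}]
(i) Let $y=\cJ(1+\cK)^{-1}f$. By Lemmas \ref{map} and \ref{der} and by
\eqref{res}, $y$ is continuous, $y(0)=0$, $\ppp_t^{\alpha(t)}y=f$ and
$|y|\le CI^\nu f$. Suppose that $\|w\|-y$ has a positive maximum, attained
at $t_0>0$. Choose a unit vector $\zeta$ with $w(t_0)=\|w(t_0)\|\zeta$, and
put $g=(w,\zeta)-y$. Then $g\le g(t_0)$, $g(t_0)>0$, and $g=0$ for $t\le0$.
Hence \eqref{mar} gives $D^{\alpha(t_0)}g(t_0)>0$. On the other hand,
\[
 D^{\alpha(t_0)}g(t_0)=(G(t_0),\zeta)-f(t_0)-(Aw(t_0),\zeta)\le0,
\]
because $A\ge0$. This contradiction shows that $\|w\|\le y$.

(ii) The function $y(t)=\max_{[0,t]}\|w\|$ is Lipschitz. For a.e.\ $t$,
either $y'(t)=0$, or else $y(t)=\|w(t)\|>0$ and $y'=(w',w)/\|w\|$ at $t$.
In the second case $(w(t)-w(t-r),w(t))\ge0$ for all $r>0$. Then
$(\ppp_t^{\alpha(t)}w,w)\ge0$ by \eqref{mar}, and the equation gives
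$y'(t)\le\|G(t)\|$. Thus $y'\le f$ a.e.
\end{proof}

\begin{proof}[Proof of Propositions \ref{p1} and \ref{p2}]
Uniqueness follows from Lemma \ref{max}. Let $\Pi_n$ be the projection on
the first $n$ eigenfunctions of $A$. The operator $A$ is bounded on its
range, so the Volterra equation
\[
 \eta_n+\cK\eta_n+A\cJ\eta_n=\Pi_nF
\]
has a continuous solution with values in this range. By Lemma \ref{der},
$u_n=\cJ\eta_n$ solves \eqref{eq1} with the source $\Pi_nF$. We have
$\Pi_nF\to F$ in $C([0,T];X_k)$. By Lemma \ref{max}, $u_n$ converges in
this space to a function $u$ obeying the estimate in \eqref{p1a}. Then
$\eta_n=(1+\cK)^{-1}(\Pi_nF-Au_n)$ converges in $C([0,T];X_{k-1})$ to some
$\eta$. The identities in \eqref{p1a} pass to the limit, and $u$ solves
\eqref{eq1} by Lemma \ref{der}.

For \eqref{eq2}, solve $z_n+\cL z_n+AI^1z_n=\Pi_nF$ in $L^\infty$ and put
$v_n=I^1z_n$. By Lemma \ref{max}(ii), $v_n$ converges in $C([0,T];X_k)$.
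Hence $z_n=(1+\cL)^{-1}(\Pi_nF-Av_n)$ converges in $L^\infty(0,T;X_{k-1})$.
The limits satisfy \eqref{p2a}, and so $v$ solves \eqref{eq2}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We assume \eqref{data}, with $u_0=0$, and $\Lambda\ge4e$. At least one of
the numbers $\lambda$ and $1/T$ is at least $\Lambda/2$. Therefore
$\int_0^Tr^{\nu-1}e^{-\lambda r}dr\le C\Lambda^{-\nu}$, and
\begin{equation}\label{Lam}
 t^\nu+I^\nu(e^{\lambda\cdot})(t)\le C\Lambda^{-\nu}e^{\lambda t},
 \qquad0\le t\le T,
\end{equation}
with a structural constant. For $0<t\le T$ and $0\le\kappa\le1$, define
\[
 \omega(t,\kappa)=1-N(1+\kappa,t)+\int_0^tN(\kappa,r)(1-e^{-\lambda r})\,dr.
\]
This function is continuous, and $\omega(t,0)=0$. For $\kappa>0$,
\begin{equation}\label{om1}
 \omega(t,\kappa)=1-\int_0^tN(\kappa,r)e^{-\lambda r}dr
 =e^{-\lambda t}\big(e^{\lambda t}-I^\kappa(e^{\lambda\cdot})(t)\big).
\end{equation}
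Convexity of $\log\Gamma$ gives
$\Gamma(1+\kappa)\ge e^{-\gamma\kappa}\ge2^{-\kappa}$. So the integral in
\eqref{om1} is at most
\[
 \min\{\lambda^{-\kappa},(2T)^\kappa\}\le(4/\Lambda)^\kappa\le e^{-\kappa}.
\]
This proves the lower bound in
\begin{equation}\label{om2}
 \frac\kappa2\le\omega(t,\kappa)\le C(1+\lambda)\kappa L(t),
\end{equation}
and the upper bound follows from the definition of $\omega$ and \eqref{N}.

The next lemma shows that the effect of lowering the order is visible at
$x_0$, and that its size at $x_0$ controls its size everywhere.

\begin{lem}\label{key1}
There are structural constants $\Lambda_0$ and $C$ such that the following
holds for $\Lambda\ge\Lambda_0$. Let $u$ solve \eqref{eq1} with
$\alpha\in\cH$. Let $0<t\le T$, $\alpha_-\le\beta\le\alpha(t)$ and
$\kappa=\alpha(t)-\beta$. Then $G=D^{\alpha(t)}u(t)-D^\beta u(t)$ satisfies
\begin{equation}\label{key1a}
 |G(x_0)|\ge\frac\delta2e^{\lambda t}\omega(t,\kappa),\qquad
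 \|G\|_1\le Ce^{\lambda t}\omega(t,\kappa).
\end{equation}
\end{lem}

\begin{proof}
All constants in this proof are structural. We may assume $\kappa>0$.

First we estimate the function $\eta$ of Proposition \ref{p1}. Since
$\|F(t)\|_3\le Ce^{\lambda t}$, it follows from \eqref{p1a}, \eqref{res}
and \eqref{Lam} that
\[
 \|u(t)\|_3+\|\eta(t)\|_2\le Ce^{\lambda t}.
\]
For $t\ge0$ we write
\begin{equation}\label{xi}
 \eta(t)=e^{\lambda t}\phi+\xi(t),\qquad \xi=F_1-\cJ A\eta-\cK\eta.
\end{equation}
Then $\xi(0)=0$, and we extend $\xi$ by zero. Lemma \ref{map} and
\eqref{Lam} give, for all $r>0$,
\begin{equation}\label{xi2}
 \|\xi(t)\|_1\le C\Lambda^{-\nu}e^{\lambda t},\qquad
 \|\xi(t)-\xi(t-r)\|_1\le Cr^\nu e^{\lambda t}.
\end{equation}

Next we compute $G$. Put $r=t-\tau$ and $c=\alpha(\tau)-\alpha(t)$. By
\eqref{der1} and \eqref{om1},
\begin{equation}\label{G}
 G=e^{\lambda t}\omega(t,\kappa)\phi+\big(\xi(t)-I^\kappa\xi(t)\big)
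 -\int_0^tB(\tau)\eta(\tau)\,d\tau,
\end{equation}
where
\[
 B(\tau)=N(\kappa+c,r)-N(\kappa,r)-N(c,r)
 =\int_0^\kappa\!\!\int_0^c(\ppp_c^2N)(c_1+c_2,r)\,dc_2\,dc_1.
\]
The last equality uses $N(0,r)=0$. Since $|c|\le Mr^\theta$, the bounds
\eqref{N} and \eqref{pow} yield
\[
 |B(\tau)|\le C\kappa r^{\theta-1}L(r)^2\le C\kappa r^{\nu-1}.
\]
By \eqref{Lam}, the integral in \eqref{G} has norm at most
$C\kappa\Lambda^{-\nu}e^{\lambda t}$ in $X_1$.

For the middle term of \eqref{G}, take $\ep=1/\Lambda\le T$ and write
\begin{align*}
 \xi(t)-I^\kappa\xi(t)
 &=(1-N(1+\kappa,\ep))\xi(t)
 +\int_0^\ep N(\kappa,r)(\xi(t)-\xi(t-r))\,dr\\
 &\qquad-\int_\ep^TN(\kappa,r)\xi(t-r)\,dr.
\end{align*}
By \eqref{N}, we have $|1-N(1+\kappa,\ep)|\le C\kappa L(\ep)$ and
$N(\kappa,r)\le C\kappa/r$. In view of \eqref{xi2}, each of the three terms
has norm at most $C\kappa\Lambda^{-\nu}L(\Lambda)e^{\lambda t}$ in $X_1$.

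Finally, $\kappa\le2\omega(t,\kappa)$ by \eqref{om2}. We have thus shown
that
\[
 \|G-e^{\lambda t}\omega(t,\kappa)\phi\|_1
 \le C\Lambda^{-\nu}L(\Lambda)\,e^{\lambda t}\omega(t,\kappa).
\]
Since $|\phi(x_0)|\ge\delta$ and $\Lambda^{-\nu}L(\Lambda)\to0$ as
$\Lambda\to\infty$, this implies \eqref{key1a} for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The constants may now depend on $\lambda$ and $T$. Set
\[
 w=u_1-u_2,\qquad \kappa(t)=|\alpha_1(t)-\alpha_2(t)|,\qquad
 f(t)=\omega(t,\kappa(t)).
\]
The function $f$ extends continuously to $t=0$. Indeed, if $\kappa(0)>0$,
then $f(t)\to1$ by \eqref{om1}. If $\kappa(0)=0$, then
$f(t)\le Ct^\theta L(t)\to0$ by \eqref{om2}.

We have $\alpha_*\in\cH$. By Proposition \ref{p1} and Lemma \ref{der}, both
$u_1$ and $u_2$ have a derivative of order $\alpha_*(t)$ in $X_2$. Given
$t$, choose $j\in\{1,2\}$ such that $\alpha_j(t)$ is the larger order.
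Subtracting the two equations, we find
\begin{equation}\label{w1}
 \ppp_t^{\alpha_*(t)}w+Aw=G(t),\qquad
 G(t)=(-1)^j\big(D^{\alpha_j(t)}u_j(t)-D^{\alpha_*(t)}u_j(t)\big).
\end{equation}
Lemma \ref{key1} gives $|G(x_0,t)|\ge\delta f(t)/2$ and
$\|G(t)\|_1\le Cf(t)$. Hence, by Lemma \ref{max}(i) in $X_1$,
\[
 |Aw(x_0,t)|\le C\|w(t)\|_1\le CI^\nu f(t).
\]
We evaluate \eqref{w1} at $x_0$ and obtain the two inequalities
\[
 f\le C|\ppp_t^{\alpha_*(t)}h|+CI^\nu f,\qquad
 |\ppp_t^{\alpha_*(t)}h|\le Cf+CI^\nu f.
\]
By \eqref{gr}, the $L^p$ norms of $f$ and $\ppp_t^{\alpha_*(t)}h$ are
comparable. Together with \eqref{om2}, this proves \eqref{t1a}.

For \eqref{t1b}, let $E=\|h\|_{C[0,T]}$. We may assume $0<E<1$, since the
case $E=0$ follows from \eqref{t1a} and the case $E\ge1$ is trivial. By
\eqref{xi} and \eqref{xi2}, the functions $\eta_j$ associated with $u_j$
are bounded in $C^\nu([0,T];X_1)$. So \eqref{der2} gives
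\[
 |h(t)-h(t-r)|\le Ct^{-\nu}r^{\alpha_*(t)+\nu},\qquad0<r\le1.
\]
Splitting the integral \eqref{mar} at $\ep=E^{1/(1+\nu)}$, we get
\[
 |\ppp_t^{\alpha_*(t)}h(t)|\le C(t^{-\nu}\ep^\nu+E\ep^{-1}).
\]
Hence $\|\kappa\|_{L^1}\le CE^{\nu/(1+\nu)}$ by \eqref{t1a} with $p=1$. By
H\"older continuity, $\kappa\ge\|\kappa\|_{C[0,T]}/2$ on an interval of
length at least $C^{-1}\|\kappa\|_{C[0,T]}^{1/\theta}$. Therefore
$\|\kappa\|_{C[0,T]}\le C\|\kappa\|_{L^1}^{\theta/(1+\theta)}$. This proves
\eqref{t1b} with $\mu=\nu\theta/((1+\nu)(1+\theta))$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

We again assume \eqref{data}, with $u_0=0$, and $\Lambda\ge4e$. The
solutions of \eqref{eq2} are Lipschitz in time, so their derivatives
$D^\beta$ can be differentiated in $\beta$. With $\psi=\Gamma'/\Gamma$, put
\[
 k_\beta(r)=\ppp_\beta N(1-\beta,r)
 =\frac{r^{-\beta}(\psi(1-\beta)-\log r)}{\Gamma(1-\beta)},\qquad
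 P(t,\beta)=\int_0^tk_\beta(r)e^{-\lambda r}dr.
\]

\begin{lem}\label{key2}
There is a structural constant $\Lambda_0$ such that the following holds
for $\Lambda\ge\Lambda_0$. Let $v$ solve \eqref{eq2} with $\alpha\in\cM$,
and let $R(t,\beta)=\ppp_\beta D^\beta v(t)$. Then, for $0<t\le T$ and
$\alpha_-\le\beta\le\alpha_+$,
\begin{gather}
 \frac{R(t,\beta)(x_0)}{\phi(x_0)}\ge\frac12e^{\lambda t}P(t,\beta),\qquad
 \|R(t,\beta)\|_1\le Ce^{\lambda t}P(t,\beta),\label{key2a}\\
 C^{-1}e^{-\lambda T}t^{1-\alpha_-}\le P(t,\beta)\le C,\label{key2b}
\end{gather}
with a structural constant $C$.
\end{lem}

\begin{proof}
There is a structural $r_0\in(0,1)$ such that
$k_\beta(r)\ge r^{-\alpha_-}\ge1$ for $r\le r_0$. For $r_0\le r\le T_0$ we
have $|k_\beta(r)|\le C$. We claim that, for large $\Lambda$,
\begin{equation}\label{PP}
 \int_0^t|k_\beta(r)|e^{-\lambda r}dr\le2P(t,\beta).
\end{equation}
This is clear if $t\le r_0$. Otherwise $T>r_0$, and so
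$\lambda\ge\Lambda-1/r_0$. The interval $(0,r_0)$ contributes at least
$(1-e^{-\lambda r_0})/\lambda$ to both integrals. The interval $(r_0,t)$
contributes at most $Ce^{-\lambda r_0}/\lambda$ in absolute value. For
large $\Lambda$ the second quantity is at most a third of the first, which
proves \eqref{PP}. The bounds \eqref{key2b} follow from \eqref{PP} and the
bounds on $k_\beta$.

Let $z=\ppp_tv$. By \eqref{p2a}, \eqref{res} and \eqref{Lam}, we have
$\|v(t)\|_3\le C\Lambda^{-\nu}e^{\lambda t}$ and
$\|z(t)\|_2\le Ce^{\lambda t}$. The identity
$z-e^{\lambda t}\phi=F_1-Av-\cL z$ then gives
\[
 \|z(t)-e^{\lambda t}\phi\|_1\le C\Lambda^{-\nu}e^{\lambda t}
 \qquad\text{for a.e. }t.
\]
Since $R(t,\beta)=\int_0^tk_\beta(r)z(t-r)\,dr$, we deduce from \eqref{PP}
that
\[
 \|R(t,\beta)-e^{\lambda t}P(t,\beta)\phi\|_1
 \le C\Lambda^{-\nu}e^{\lambda t}P(t,\beta).
\]
This implies \eqref{key2a} for large $\Lambda$.
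\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The constants may now depend on $\lambda$ and $T$. Let $R$ be the function
of Lemma \ref{key2} for $v_2$. The difference $w=v_1-v_2$ satisfies
\begin{equation}\label{w2}
 \ppp_tw+b\,\ppp_t^{\alpha_1(t)}w+Aw=G(t),\qquad
 G(t)=b(t)\int_{\alpha_1(t)}^{\alpha_2(t)}R(t,\beta)\,d\beta.
\end{equation}
Put $f(t)=\big|\int_{\alpha_1(t)}^{\alpha_2(t)}P(t,\beta)\,d\beta\big|$. By
\eqref{key2a},
\[
 |G(x_0,t)|\ge\frac{\delta^2}2f(t),\qquad \|G(t)\|_1\le Cf(t).
\]
Lemma \ref{max}(ii) in $X_1$ gives $|Aw(x_0,t)|\le CI^\nu f(t)$. Moreover
$|b\,\ppp_t^{\alpha_1(t)}h|\le CI^\nu|h'|$. Thus \eqref{w2}, evaluated at
$x_0$, yields for a.e.\ $t$
\[
 f\le C\big(|h'|+I^\nu|h'|\big)+CI^\nu f,\qquad
 |h'|\le C\big(f+I^\nu f\big)+CI^\nu|h'|.
\]
By \eqref{gr}, the $L^p$ norms of $f$ and $h'$ are comparable. Now
\eqref{t2a} follows from \eqref{key2b}.
\end{proof}

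\section{Proof of Theorem \ref{t3}}

Both orders belong to $\cH$ for a suitable choice of $\alpha_\pm$, $\theta$
and $M$. Subtracting the initial values changes each source at $x_0$ by a
constant, and the two records remain equal. So we may assume that both
initial values vanish. Let $g$ denote the common record.

Suppose that $\alpha_1\ne\alpha_2$. By symmetry, we may assume that
$\alpha_1>\alpha_2$ on a compact interval $J\subset(0,T)$ of positive
length. Proposition \ref{p1} with $k=2$ gives $u_j=\cJ_j\eta_j$ with
$\eta_j\in C([0,T];X_1)$. Here the operator $\cJ_j$ and the space $X_1$ are
those of the $j$-th problem.

We use the first problem to compute a derivative of $g$. By \eqref{der1},
\[
 \ppp_t^{\alpha_2(t)}g(t)
 =\int_0^tN(\alpha_1(\tau)-\alpha_2(t),t-\tau)\,\eta_1(x_0,\tau)\,d\tau,
 \qquad t\in J.
\]
By Lemma \ref{map}, this function is H\"older continuous on $J$. Now let
$A$ and $F$ be the operator and the source of the second problem. Its
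equation at $x_0$ reads
\[
 F(x_0,t)=\ppp_t^{\alpha_2(t)}g(t)+(\cJ_2A\eta_2)(x_0,t).
\]
Since $A\eta_2\in C([0,T];X_0)$, the last term is also H\"older continuous
by Lemma \ref{map}. Hence $F(x_0,\cdot)$ is H\"older continuous on $J$,
contrary to the assumption.\qed

\section{Proof of Theorem \ref{t4}}

\begin{proof}[Proof of {\rm(i)}]
Let $\sigma=1/2$ for \eqref{eq1} and $\sigma=1$ for \eqref{eq2}. By
\eqref{power},
\[
 \Phi(t,\beta):=D^\beta(t^\sigma)
 =\frac{\Gamma(1+\sigma)\,t^{\sigma-\beta}}{\Gamma(1+\sigma-\beta)}.
\]
Hence
\[
 \ppp_\beta\log\Phi=\psi(1+\sigma-\beta)-\log t,\qquad
 \ppp_\beta^2\log\Phi=-\psi'(1+\sigma-\beta)<0.
\]
Since $\psi(1)=-\gamma$ and $T>e^{-\gamma}$, there is $\beta_0\in(0,1)$
such that
\[
 t_0:=\exp\psi(1+\sigma-\beta_0)<T.
\]
Indeed, we can take $\beta_0=1/2$ if $\sigma=1/2$, and $\beta_0$ close to
$1$ if $\sigma=1$. For $t$ near $t_0$, the function $\log\Phi(t,\cdot)$ has
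a nondegenerate maximum at a point $\beta_*(t)$, which is smooth in $t$ and
satisfies $\beta_*(t_0)=\beta_0$. By Taylor's formula, near $(t_0,\beta_0)$
we can write
\[
 \log\Phi(t,\beta)=\log\Phi(t,\beta_*(t))-Z(t,\beta)^2,
\]
where $Z$ is smooth, $Z(t,\beta_*(t))=0$ and $\ppp_\beta Z>0$.

Take a small closed interval $J\subset(0,T)$ around $t_0$, and a small
smooth function $\chi\not\equiv0$ supported in its interior. Define
$\alpha_j$ on $J$ by
\[
 Z(t,\alpha_j(t))=(-1)^j\chi(t),\qquad j=1,2.
\]
These two functions are smooth and different, and both equal $\beta_*$ near
the ends of $J$. Extend them in the same way to smooth functions
$[0,T]\to(0,1)$ that equal $1/2$ near $t=0$. Then
$\Phi(t,\alpha_1(t))=\Phi(t,\alpha_2(t))$ on $(0,T]$.

Choose $\varphi\in C_c^\infty(\Omega)$ with $\varphi(x_0)=1$, and let
$u_0=0$. The function $t^\sigma\varphi$ solves the problem for both orders,
with the source
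\[
 F=\begin{cases}
 \Phi(t,\alpha_1(t))\varphi+t^{1/2}A\varphi&\text{for \eqref{eq1}},\\
 (1+\Phi(t,\alpha_1(t)))\varphi+tA\varphi&\text{for \eqref{eq2}}.
 \end{cases}
\]
In both cases $F\in C^{1/2}([0,T];X_3)$ and $F(0)$ is a positive multiple
of $\varphi$. So \eqref{data} holds with $\lambda=0$ and $\theta=1/2$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $A$ annihilates constants, so we look for a solution independent of
$x$. Let $g(t)=e^{\lambda t}$ and $y=I^{\alpha_-}g$. For
$\beta=\alpha_-+\kappa\in[\alpha_-,\alpha_+]$, formula \eqref{cap} gives
\[
 D^\beta y(t)=N(1-\kappa,t)+\lambda I^{1-\kappa}g(t).
\]
For $\kappa=0$ this equals $g(t)$. For $\kappa>0$ the function
$N(1-\kappa,\cdot)$ is strictly decreasing, and therefore
\[
 e^{-\lambda t}D^\beta y(t)
 >\lambda\int_0^\infty N(1-\kappa,r)e^{-\lambda r}dr=\lambda^\kappa\ge1.
\]
In particular, $\rho=D^{\alpha_+}y-g$ is continuous and positive on
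$(0,T]$. For $T/2<t_1<T$, set
\[
 u=y-I^{\alpha_+}\big(\rho\,\mathbf 1_{(t_1,T]}\big).
\]
By \eqref{inv}, $u$ solves \eqref{eq1} for the order $\alpha_1$ which
equals $\alpha_-$ on $[0,t_1]$ and $\alpha_+$ on $(t_1,T]$.

Let $\bar\alpha=(\alpha_-+\alpha_+)/2$. On
$(t_1,T]\times[\alpha_-,\bar\alpha]$, the function
\[
 W(t,\beta):=D^\beta u(t)-g(t)
 =D^\beta y(t)-g(t)
 -I^{\alpha_+-\beta}\big(\rho\,\mathbf 1_{(t_1,T]}\big)(t)
\]
is continuous, and $W(t,\alpha_-)<0$. At $\beta=\bar\alpha$, the last term
is $O((T-t_1)^{\alpha_+-\bar\alpha})$, while $D^{\bar\alpha}y-g$ has a
positive lower bound on $[T/2,T]$. Hence $W(t,\bar\alpha)>0$ on $(t_1,T]$
if $t_1$ is close to $T$.

For $t\in(t_1,T]$, let $\alpha_2(t)$ be the smallest zero of $W(t,\cdot)$.
This function is lower semicontinuous, hence measurable. Put
$\alpha_2=\alpha_-$ on $[0,t_1]$. Then $\alpha_2\in\cM$, the function $u$
solves \eqref{eq1} for the order $\alpha_2$, and
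$\alpha_2<\bar\alpha<\alpha_1$ on $(t_1,T]$.
\end{proof}

\end{document}
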